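\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem*{peel}{Peeling Process}
\newtheorem*{rem}{Remark}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\slack}{\operatorname{sl}}

\title{A nearly sharp bound on the number of cliques in graphs with a forbidden clique subdivision}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lee and Oum asked for the least constant $c$ such that every $n$-vertex graph with no subdivision of $K_t$ has at most $2^{ct+o(t)}n$ cliques. Fox and Wei proved that $c\le 1.817$ and conjectured that $c=\frac23\log_2 3=1.056\ldots$, which is a lower bound. We prove that $c\le 9/8$. This does not settle the conjecture, but it removes more than nine tenths of the gap. The proof builds on an idea that Shi and Wei used for minors: the vertices discarded while a clique is being encoded can be reused in the forbidden structure.
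\end{abstract}

\section{Introduction}

A \emph{clique} of a graph is a set of pairwise adjacent vertices, possibly empty. A \emph{$K_t$-subdivision} consists of $t$ \emph{branch vertices} together with internally disjoint paths, one for each pair of them, whose interiors avoid the branch vertices. Bollob\'as and Thomason \cite{BT} and Koml\'os and Szemer\'edi \cite{KS} showed that graphs without such a subdivision are sparse.

\begin{thm}[\cite{BT,KS}]\label{thm:sparse}
There is a constant $C_0\ge2$ such that every nonempty graph with no $K_t$-subdivision has a vertex of degree at most $C_0t^2$.
\end{thm}

The number of cliques in these graphs is therefore linear in the number of vertices, and the question is how the coefficient depends on $t$. For the smaller class of $K_t$-minor-free graphs, Fox and Wei \cite{FW1} proved the bound $3^{2t/3+o(t)}n$. It is attained by a construction of Wood \cite{Wo}, based on the complement of a perfect matching with about $2t/3$ edges. Shi and Wei \cite{SW} then found essentially sharp bounds for the cliques of a given order. Their methods have also been applied to maximal cliques \cite{HZ}.

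Less is known for subdivisions. Lee and Oum \cite{LO} proved the bound $2^{5t+o(t)}n$ and asked for the best constant in the exponent. The strongest result that we know of is the following.

\begin{thm}[Fox and Wei \cite{FW2}]
An $n$-vertex graph with no $K_t$-subdivision has at most $2^{1.817t+o(t)}n$ cliques.
\end{thm}

Fox and Wei also described a refinement that would give the constant $1.458$ if it could be made rigorous. They predicted that the answer is the same as for minors.

\begin{conj}[Fox and Wei \cite{FW2}]\label{conj}
An $n$-vertex graph with no $K_t$-subdivision has at most $3^{2t/3+o(t)}n$ cliques.
\end{conj}

\subsection{Our Results}

\begin{thm}\label{thm:main}
An $n$-vertex graph with no $K_t$-subdivision has at most $2^{9t/8+o(t)}n$ cliques.
\end{thm}

\begin{rem}
Theorem \ref{thm:main} falls short of Conjecture \ref{conj}. It lowers the base of the exponential from about $3.52$ to about $2.18$, while the conjectured base is $3^{2/3}\approx2.08$.
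\end{rem}

We work in the complement, where cliques become independent sets. Write $i(H)$ for the number of independent sets of a graph $H$, $\Delta(H)$ for its maximum degree, and $e(S)$ for the number of its edges inside a vertex set $S$. If $H$ has $m$ vertices, the \emph{slack} of $S$ is
\[
\slack(S)=m-|S|-e(S).
\]
Suppose that $S$ is to be the branch set of a subdivision in the complement of $H$. Each edge of $H$ inside $S$ then needs its own vertex outside $S$, and the slack counts the vertices left over. Throughout the paper,
\[
\gamma=\tfrac98\ln2=0.77979\ldots.
\]
Most of our work goes into the following statement.

\begin{thm}\label{thm:dense}
Fix $\Delta^*$. Every graph $H$ on $m$ vertices with $\Delta(H)\le\Delta^*$ has a vertex set $S$ with $\slack(S)\ge0$ and $\gamma|S|\ge\ln i(H)-o(m)$.
\end{thm}

\paragraph{Proof Idea}
We encode an independent set $I$ by the peeling process of \cite{LO,FW1}, which goes back to Kleitman and Winston \cite{KW}. The process discards layers of vertices and leaves a terminal graph of small degree. Shi and Wei \cite{SW} showed that the discarded layers contain extra branch sets of a minor, so that a long encoding is offset by a larger forbidden structure. We do the same for subdivisions, with two changes.

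First, the encodings in \cite{SW} have length $o(t)$, while ours have linear length. Every discarded vertex must therefore pay for its share of the encoding. It does so either as a subdividing vertex or, with a small probability, as an extra branch vertex. We compare these two uses by giving each unit of slack a price $\lambda$.

Second, a near-optimal branch set in the terminal graph has no simple description. We build one from a typical $I$, starting with the vertices that have no neighbor in $I$ and continuing in random order, as in the Caro--Wei bound \cite{Caro,Wei}. The construction changes slowly as we vary $\lambda$ and the stopping time, so we can stop it when the slack is almost zero.

\subsection{Organization of the paper}

Section \ref{sec:peel} describes the peeling process and the branch set, and proves two key lemmas. Section \ref{sec:main} deduces Theorems \ref{thm:dense} and \ref{thm:main}. Appendices \ref{app:A} and \ref{app:B} contain the numerical computations.

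\section{Analysis of the Peeling Process}\label{sec:peel}

Fix $\epsilon>0$ and an integer $\Delta^*\ge\max(18,1.4/\epsilon)$. Let $H$ be a graph on $m$ ordered vertices with $\Delta(H)\le\Delta^*$. Implicit constants may depend on $\epsilon$ and $\Delta^*$.

\subsection{Description of the Peeling Process}

\begin{peel}
Let $I$ be an independent set and let $H_0=H$. If $H_i$ has an edge, let $v_i$ be its first vertex of maximum degree.
\begin{enumerate}
\item If $v_i\notin I$, put $L_i=\{v_i\}$.
\item If $v_i\in I$, put $L_i=N_{H_i}(v_i)$ and call $v_i$ a \emph{landmark}.
\end{enumerate}
In both cases, $H_{i+1}$ is obtained from $H_i$ by deleting $L_i\cup\{v_i\}$. We call $L_i$ a \emph{layer}, and each $u\in L_i$ has \emph{level} $\ell(u)=\Delta(H_i)$. Once there are no edges, further steps do nothing.
\end{peel}

When we stop after $j$ steps, $H_j$ is the \emph{terminal graph}, and the words layer and landmark refer to these $j$ steps only. The \emph{encoding} of $I$ lists which case occurred at each step. It determines the layers, the landmarks and $H_j$. The independent sets with a given encoding are exactly the unions of the set of landmarks with an independent set of $H_j$.

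For $d\ge1$, let $\rho_d\in(0,\ln2)$ be the solution of
\begin{equation}\label{eq:rho}
e^{-\rho_d}+\tfrac12e^{-d\rho_d}=1 .
\end{equation}
The sequence $\rho_d$ is decreasing. Since $1-e^{-x}\ge xe^{-x/2}$, for $x>0$ we have
\begin{equation}\label{eq:rhobound}
\rho_d>x\quad\Longrightarrow\quad dx<\ln\frac1{2x}+\frac x2 .
\end{equation}
The \emph{cost} of an encoding is
\[
P_j=(\text{number of landmarks})\cdot\ln2+\sum_{u\text{ in a layer}}\rho_{\ell(u)} .
\]
A step at level $d$ multiplies $e^{-P_j}$ by one of the two terms in (\ref{eq:rho}). Hence the sum of $e^{-P_j}$ over all encodings is $1$.

\begin{definition}\label{def:adm}
Let $1.4/\Delta^*\le\lambda\le\gamma/2$. The pair $(j,\lambda)$ is \emph{admissible} for $I$ if there is an integer $\Delta\ge\Delta(H_j)$ such that every layer vertex has level at least $\Delta$, and one of the following holds:
\begin{enumerate}
\item[(A)] $\lambda\le0.1$ and $1.3\le\lambda\Delta\le1.4$;
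\item[(B)] $\lambda=0.1$ and $14\le\Delta\le17$;
\item[(C)] $\lambda\ge0.1$ and $1.76-\lambda\le\lambda\Delta\le1.76$.
\end{enumerate}
\end{definition}

Admissibility depends on $I$ only through its encoding.

\subsection{The branch set and the key lemmas}

Fix $I$, $j$ and $\lambda$. Let $F$ be the set of vertices of $H_j$ with no neighbor in $I$. We arrange $V(H)$ in a new order. First come $L_0,\dots,L_{j-1}$, with each landmark placed immediately after its layer. Next comes $F$, in uniformly random order. Last comes $V(H_j)\setminus F$, also in uniformly random order. A landmark has no later neighbor in this order.

For a layer vertex $u$ and for any vertex $v$, put
\[
y_u=\frac{(\rho_{\ell(u)}-\lambda)_+}{\ln2-\lambda},\qquad
\mu_v=\gamma-\lambda\sum_{u}y_u ,
\]
where $x_+=\max(x,0)$ and the sum is over the layer vertices $u$ that are adjacent to $v$ and precede it. For $v\in V(H_j)$, let $b_v$ be the number of earlier neighbors of $v$ in $H_j$. Define
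\[
W_v=\E\max(\lambda,\ \mu_v-\lambda b_v),
\]
where the expectation is over the order.

\begin{definition}
The random set $S=S(j,\lambda)$ contains
\begin{enumerate}
\item every landmark;
\item each layer vertex $u$ with probability $y_u$;
\item each $v\in V(H_j)$ with $\mu_v-\lambda(1+b_v)>\xi_v$, where $\xi_v$ is uniform in $[0,\epsilon]$.
\end{enumerate}
The order, the choices in the layers and the numbers $\xi_v$ are all independent.
\end{definition}

The numbers $\xi_v$ only serve to make the law of $S$ continuous in $\lambda$. The first key lemma shows that the discarded vertices pay the whole cost of the encoding.

\begin{lem}[Key Lemma 1]\label{lem:key1}
If $(j,\lambda)$ is admissible for $I$, then
\[
\E\big[\gamma|S|+\lambda\slack(S)\big]\ge P_j+\sum_{v\in V(H_j)}W_v-\epsilon m .
\]
\end{lem}

The second key lemma bounds the number of independent sets by the same quantity.

\begin{lem}[Key Lemma 2]\label{lem:key2}
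Fix $j$ and $\lambda$, and let $I$ be a uniformly random independent set of $H$. With probability $1-e^{-\Omega(m^{1/3})}$, either $(j,\lambda)$ is not admissible for $I$, or
\[
\ln i(H)\le P_j+\sum_{v\in V(H_j)}W_v+O(m^{2/3}).
\]
\end{lem}

For an admissible pair, we give each terminal vertex a type according to its degree $d$ in $H_j$. Each type has three parameters $\mu,\theta,s$.
\begin{equation}\label{eq:table}
\begin{array}{c|l|ccc}
\text{type}&\text{range}&\mu&\theta&s\\\hline
1&\lambda\le0.1,\quad\lambda d\le0.57&0.709&1.24&2\lambda\\
2&\lambda\le0.1,\quad0.57<\lambda d\le1&0.732&1.007&2\lambda\\
3&\lambda\le0.1,\quad1<\lambda d\le1.4&0.748&0.915&2\lambda\\
4&\text{otherwise}&0.776&0.8&0.2
\end{array}
\end{equation}
For a vertex of type 4, Definition \ref{def:adm} gives $\lambda\ge0.1$ and $\lambda d\le1.76$.

\subsection{Proof of Key Lemma 1 (Lemma \ref{lem:key1})}

We first show that no vertex loses much value to the branch vertices chosen from the layers.

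\begin{claim}\label{claim:mu}
Let $(j,\lambda)$ be admissible. Then $\mu_v\ge\ln2$ for every vertex $v$. For a terminal vertex, $\mu_v$ is at least the number $\mu$ of its type.
\end{claim}

\begin{proof}
Let $d$ be the degree of $v$ in $H_j$, with $d=0$ if $v$ is not terminal. List the layer vertices that are adjacent to $v$ and precede it, starting from the last. Just before the $i$-th of them was deleted, $v$ was present and had degree at least $d+i$. So that neighbor has level at least $\max(d+i,\Delta)$, and
\begin{equation}\label{eq:debt}
\gamma-\mu_v\le\frac{\lambda}{\ln2-\lambda}\sum_{i>d}\big(\rho_{\max(i,\Delta)}-\lambda\big)_+ .
\end{equation}

In case (C) we have $\ln\frac1{2\lambda}+\frac32\lambda\le\ln5+0.15<1.76$. Thus (\ref{eq:rhobound}) gives $\rho_\Delta\le\lambda$. All $y_u$ vanish and $\mu_v=\gamma$.

In cases (A) and (B) we have $\lambda\le0.1$ and $\lambda\Delta\ge1.3$. Put $\Lambda=\ln\frac1{2\lambda}$ and define $z>1$ by $1.25z+\ln z=\Lambda$. The sum in (\ref{eq:debt}) equals
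\[
\int_1^\infty\lambda\,\big|\{i>d:\rho_{\max(i,\Delta)}>\lambda x\}\big|\,dx .
\]
By (\ref{eq:rhobound}), each $i$ counted here satisfies $\lambda\max(i,\Delta)<(\Lambda-\ln x)/x+\lambda/2$. In particular, the integrand vanishes for $x\ge z$. For any $0\le D\le\min(1,\lambda d)$, the sum is therefore at most
\[
\int_1^z\Big(\frac{\Lambda-\ln x}{x}+\frac\lambda2-D\Big)dx
=1.25z\ln z+\tfrac12\ln^2z+\Big(\frac\lambda2-D\Big)(z-1).
\]
Here $\lambda(z-1)/2=(z-1)e^{-1.25z}/(4z)$. This is largest when $z(z-1)=0.8$, where it is below $0.013$. Hence
\begin{equation}\label{eq:ratio}
\gamma-\mu_v\le\frac{1.25z\ln z+\frac12\ln^2z+0.013-D(z-1)}{(2\ln2)\,ze^{1.25z}-1}.
\end{equation}
Appendix \ref{app:A} shows that the right-hand side is at most $0.07$, $0.0477$ and $0.0317$ for $D=0$, $0.57$ and $1$, respectively. This proves that $\mu_v\ge\ln2$, and it proves the bounds for types 1, 2 and 3.

It remains to treat type 4 in case (B), where $d\ge15$. By (\ref{eq:rhobound}), $\rho_{16}\le0.11$ and $\rho_{17}\le0.1$. So (\ref{eq:debt}) gives $\gamma-\mu_v<0.002$.
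\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:key1}]
Let $e_v$ be the number of earlier neighbors of $v$ that lie in $S$. Then
\[
\gamma|S|+\lambda\slack(S)=\sum_{v\in V(H)}\Big(\lambda+\mathbf 1_{v\in S}\,(\gamma-\lambda-\lambda e_v)\Big).
\]
We bound the expectation of each term, using Claim \ref{claim:mu}. If $v$ is not terminal, all its earlier neighbors are layer vertices. So a landmark contributes $\mu_v\ge\ln2$, and a layer vertex contributes $\lambda+y_v(\mu_v-\lambda)\ge\rho_{\ell(v)}$. These terms add up to at least $P_j$.

For a terminal vertex, $e_v$ is at most $b_v$ plus the number of its neighbors chosen from the layers. The choices in the layers are independent of $b_v$ and $\xi_v$. So $v$ contributes at least
\[
\lambda+\E\big[\mathbf 1_{v\in S}\,(\mu_v-\lambda-\lambda b_v)\big]\ge W_v-\epsilon .\qedhere
\]
\end{proof}

\subsection{Proof of Key Lemma 2 (Lemma \ref{lem:key2})}

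In the next two claims we fix an encoding for which $(j,\lambda)$ is admissible. All neighborhoods are taken in $H_j$, and $I$ is identified with its part in $H_j$. Put
\[
a_k=\int_0^1\frac{x^k}{(1+x)^2}\,dx .
\]
This sequence is decreasing, with $a_0=\frac12$, $a_1=\ln2-\frac12$ and $a_2=\frac32-2\ln2$. Integrating the derivative of $x^k/(1+x)$ gives
\begin{equation}\label{eq:rec}
ka_{k-1}+(k-1)a_k=\tfrac12\qquad(k\ge1).
\end{equation}
For a terminal vertex $v$ whose type has parameter $\theta=\theta_v$, define
\[
c_v=\theta_v\,a_{|I\cap N[v]|}+\mathbf 1_{v\in I}\,(4\ln2-2-\ln\theta_v).
\]

The first claim is a random-order counting bound, in the spirit of Radhakrishnan's proof of Br\'egman's theorem \cite{Ra}.

\begin{claim}\label{claim:kraft}
The sum of $\exp(-\sum_vc_v)$ over all independent sets $I$ of $H_j$ is at most $1$.
\end{claim}

\begin{proof}
Give each vertex $v$ an independent Poisson process on $[0,1]$ with intensity $\omega_v(x)=\theta_v(1+x)^{-2}$. Let $x$ decrease from $1$ to $0$. At each point of the process of $v$, select $v$ if no vertex of $N[v]$ has been selected yet. The selected set equals $I$ with probability
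\[
\int_{[0,1]^I}\ \prod_{v\in I}\omega_v(x_v)\cdot\exp\Big(-\sum_{v}\int_{z_v}^1\omega_v(x)\,dx\Big)\prod_{v\in I}dx_v ,
\]
where $z_v=\max\{x_u:u\in I\cap N[v]\}$, and $z_v=0$ if this set is empty. For independent uniform $x_u$ we have $\Pr(z_v\le x)=x^{|I\cap N[v]|}$. Also $-\int_0^1\ln\omega_v=4\ln2-2-\ln\theta_v$. By Jensen's inequality, the displayed probability is at least $\exp(-\sum_vc_v)$. Now sum over $I$.
\end{proof}

Next we compare $c_v$ with $W_v$. As in \cite{Sh,DJPR}, we condition on the independent set outside a closed neighborhood.

\begin{claim}\label{claim:local}
If $I$ is a uniformly random independent set of $H_j$, then every terminal vertex $v$ satisfies $\E\big[W_v-c_v\mid I\setminus N[v]\big]\ge0$.
\end{claim}

\begin{proof}
Let $d$ be the degree of $v$ and let $\mu,\theta,s$ be the parameters of its type. By Claim \ref{claim:mu}, $\mu_v\ge\mu$. Let $T$ be the set of neighbors of $v$ with no neighbor in $I\setminus N[v]$. Given the conditioning, $I\cap N[v]$ is uniform among $\{v\}$ and the independent sets $J\subseteq T$. Let $r(J)+1$ be the number of vertices of $T$ with no neighbor in $J$. When $I\cap N[v]=J$, this is the number of neighbors of $v$ in $F$.

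If $I\cap N[v]=\{v\}$, then $b_v=0$ and $W_v\ge\mu$. If $I\cap N[v]=\emptyset$, then $v\in F$ and $b_v$ is uniform on $\{0,\dots,|T|\}$, so $W_v\ge\mu-\lambda|T|/2$. The values of $c_v$ in these two cases add up to
\[
\theta\ln2+4\ln2-2-\ln\theta .
\]
For the four types this is less than $1.417$, $1.4637$, $1.4957$ and $1.551$, so it is always less than $2\mu$.

If $I\cap N[v]=J\ne\emptyset$, then $v\notin F$ and $b_v$ is uniform on $\{r(J)+1,\dots,d\}$. Thus $W_v\ge\lambda+g(r(J))$, where
\[
g(r)=\frac1{d-r}\sum_{i=0}^{d-r-1}\big(\mu-(r+2+i)\lambda\big)_+ .
\]
It is therefore enough to prove that
\begin{equation}\label{eq:goal}
\sum_{J\ne\emptyset}\big(\lambda+g(r(J))-\theta a_{|J|}\big)-\frac{\lambda|T|}2\ge0 .
\end{equation}

A set $J$ can be extended by one vertex in $r(J)+1-|J|$ ways. Double counting gives
\[
\sum_{J\ne\emptyset}\big(r(J)+1-|J|\big)a_{|J|}=\sum_{|J|\ge2}|J|\,a_{|J|-1}.
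\]
By (\ref{eq:rec}), this says that $\sum_{J\neq\emptyset}r(J)a_{|J|}-\frac12|\{J:|J|\ge2\}|=0$. We add $s$ times this expression to the left-hand side of (\ref{eq:goal}). There are $|T|$ singletons, so with $r=r(J)$ we obtain
\[
\sum_{|J|=1}\Big(g(r)+\frac\lambda2-(\theta-sr)a_1\Big)+\sum_{|J|\ge2}\Big(g(r)+\lambda-\frac s2-(\theta-sr)a_{|J|}\Big).
\]
Since $r(J)\ge|J|-1$, every term is nonnegative provided that
\begin{align}
g(r)&\ge a_1(\theta-sr)-\lambda/2&&(0\le r<d),\label{eq:L1}\\
g(r)&\ge a_2(\theta-sr)_++s/2-\lambda&&(1\le r<d).\label{eq:L2}
\end{align}
These two inequalities do not involve $T$. They are verified in Appendix \ref{app:B}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:key2}]
For each $I$ such that $(j,\lambda)$ is admissible, put $K(I)=P_j+\sum_vc_v$. The numbers $e^{-P_j}$ add up to $1$ over all encodings, so Claim \ref{claim:kraft} gives $\sum_Ie^{-K(I)}\le1$. Hence at most $i(H)e^{-m^{2/3}}$ of these sets have $K(I)<\ln i(H)-m^{2/3}$.

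It remains to show that $\sum_v(W_v-c_v)\ge-O(m^{2/3})$ with the stated probability. Condition on an encoding for which the pair is admissible. Then $I$ is uniform among the independent sets of $H_j$. Partition $V(H_j)$ into $O(1)$ classes, each consisting of vertices at pairwise distance at least $4$.

Fix a class $U$ and condition further on $I\setminus\bigcup_{v\in U}N[v]$. No edge joins two of these closed neighborhoods, so the sets $I\cap N[v]$ for $v\in U$ become independent. The variable $W_v-c_v$ depends only on the part of $I$ within distance $2$ of $v$, and this ball avoids $N[u]$ for every other $u\in U$. Thus the variables $W_v-c_v$ for $v\in U$ are independent and bounded. Their means are nonnegative by Claim \ref{claim:local}. By Hoeffding's inequality, their sum is below $-m^{2/3}$ with probability $e^{-\Omega(m^{1/3})}$. A union bound over the classes finishes the proof.
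\end{proof}

\section{Number of cliques in graphs with no $K_t$-subdivision}\label{sec:main}

\subsection{Graphs whose complement has bounded degree}

The key lemmas give a large value of $\gamma|S|+\lambda\slack(S)$ at every admissible pair. We now find a pair at which the second term is negligible.

\begin{proof}[Proof of Theorem \ref{thm:dense}]
Fix $\epsilon>0$, enlarge $\Delta^*$ as in Section \ref{sec:peel}, and let $m$ be large. We only use prices in $[1.4/\Delta^*,\gamma/2]$ that are multiples of $1/m$, or equal to $\gamma/2$, or of the form $1.4/\Delta$ or $1.76/\Delta$ with $\Delta$ an integer. With $0\le j\le m$, this gives $O(m^2)$ pairs. By Lemmas \ref{lem:key1} and \ref{lem:key2} and a union bound, we can fix one independent set $I$ such that
\begin{equation}\label{eq:good}
\gamma\,\E|S(j,\lambda)|+\lambda\,\E\slack(S(j,\lambda))\ge\ln i(H)-2\epsilon m
\end{equation}
for all of these pairs that are admissible.

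Let $j_\Delta$ be the first $j$ with $\Delta(H_j)\le\Delta$. We describe a path of admissible pairs, starting at $(0,1.4/\Delta^*)$. Each move changes $j$ by $1$ or changes $\lambda$ by at most $1/m$.
\begin{enumerate}
\item For $\Delta=\Delta^*,\dots,15$ in turn, increase $j$ from $j_\Delta$ to $j_{\Delta-1}$ at $\lambda=1.4/\Delta$. Then increase $\lambda$ to $1.4/(\Delta-1)$. Condition (A) holds, first with $\Delta$ and then with $\Delta-1$. We arrive at $(j_{14},0.1)$.
\item Decrease $j$ from $j_{14}$ to $j_{17}$. Condition (B) holds with $\Delta=\max(14,\Delta(H_j))$.
\item For $\Delta=17,\dots,5$ in turn, increase $\lambda$ to $1.76/\Delta$, and then increase $j$ from $j_\Delta$ to $j_{\Delta-1}$. Finally increase $\lambda$ to $\gamma/2$, using $\Delta=4$. Condition (C) holds throughout.
\end{enumerate}

Couple all the sets $S(j,\lambda)$ by giving each vertex three independent uniform variables. The first determines its position in the random order, the second decides its selection from a layer, and the third is $\xi_v$. Changing $j$ by $1$ then affects only vertices within bounded distance of the peeled vertex. Changing $\lambda$ by at most $1/m$ affects each vertex with probability $O(1/m)$. So each move changes $\E\slack(S)$ by $O(1)$.

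At the end of the path, all $y_u$ vanish and $\lambda=\gamma/2$. A terminal vertex can then be selected only if $b_v=0$. Thus $S$ is independent and $\slack(S)\ge0$.

Take the first pair on the path with $\E\slack(S)\ge0$. Either it is the initial pair, where $\lambda\le\epsilon$, or $\E\slack(S)=O(1)$. In both cases (\ref{eq:good}) gives $\gamma\,\E|S|\ge\ln i(H)-3\epsilon m$.

Whether $v\in S$ depends only on the variables of $v$ and its neighbors. Hence $|S|$ and $\slack(S)$ have variance $O(m)$, and in some outcome both are within $m^{2/3}$ of their means. Deleting a vertex from $S$ raises the slack by at least $1$. After at most $\lceil m^{2/3}\rceil$ deletions, we have $\slack(S)\ge0$ and $\gamma|S|\ge\ln i(H)-4\epsilon m$. As $\epsilon$ was arbitrary, the theorem follows.
\end{proof}

\subsection{Proof of the Main Theorem \ref{thm:main}}

The reduction to bounded degree follows the approach of \cite{FW2}, and uses the following observation from that paper.

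\begin{lem}[\cite{FW2}]\label{lem:embed}
Suppose that $H$ has $m$ vertices and a set $S$ of $t$ vertices with $e(S)\le m-t-2\Delta(H)$. Then the complement of $H$ contains a $K_t$-subdivision.
\end{lem}

\begin{proof}
In the complement, any two vertices of $S$ have at least $m-t-2\Delta(H)$ common neighbors outside $S$. Greedily choose a different one for each of the $e(S)$ nonadjacent pairs.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\mathcal H$ be the family of graphs on at most $C_0t^2$ vertices whose complement has no $K_t$-subdivision. It is closed under taking induced subgraphs. Let $G$ have $n$ vertices and no $K_t$-subdivision. By repeatedly deleting a vertex given by Theorem \ref{thm:sparse}, we see that $G$ has at most $1+n\max_{H\in\mathcal H}i(H)$ cliques.

Every $H\in\mathcal H$ with $m\ge4t$ vertices satisfies
\begin{equation}\label{eq:deg}
\Delta(H)\ge\frac{m^2}{8C_0t^2}.
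\end{equation}
This is immediate if $\Delta(H)>m/8$. Otherwise, Lemma \ref{lem:embed} shows that every set of $t$ vertices spans more than $m/2$ edges. A random such set spans at most $\Delta(H)t^2/(2m)$ edges on average, so $\Delta(H)>m^2/t^2$.

Fix a large integer $\Delta^*$ and put $M=\lceil t\sqrt{8C_0\Delta^*}\rceil$. Let $A$ be the maximum of $i(H)$ over the graphs $H\in\mathcal H$ with $\Delta(H)\le\Delta^*$. By (\ref{eq:deg}), these graphs have at most $M$ vertices. In such a graph, a set with nonnegative slack has fewer than $t+2\Delta^*$ vertices, since otherwise Lemma \ref{lem:embed} applies to any $t$ of them. Theorem \ref{thm:dense} now gives
\[
\ln A\le\gamma t+o(t).
\]

Put $d_m=\Delta^*\max(1,m/M)^2$ and $\beta_m=d_m^{-2/3}$. We show by induction that every $H\in\mathcal H$ with $m$ vertices satisfies
\[
i(H)\le A\,e^{\beta_1+\dots+\beta_m}.
\]
This is clear if $\Delta(H)\le\Delta^*$. Otherwise, by (\ref{eq:deg}), some vertex $v$ has degree at least $d_m$. The sequence $\beta_m$ is nonincreasing, so
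\[
i(H)=i(H-v)+i(H-N[v])\le A\,e^{\beta_1+\dots+\beta_m}\big(e^{-\beta_m}+e^{-d_m\beta_m}\big).
\]
The last factor is at most $1$ when $\Delta^*$ is large, which completes the induction. Finally,
\[
\sum_{m\ge1}\beta_m\le4M(\Delta^*)^{-2/3}=O\big(t(\Delta^*)^{-1/6}\big),
\]
with an absolute implicit constant. Letting first $t$ and then $\Delta^*$ tend to infinity gives $\max_{H\in\mathcal H}\ln i(H)\le\gamma t+o(t)$.
\end{proof}

\section{Concluding Remarks}

Conjecture \ref{conj} remains open. The last reduction works for any constant, so it would be enough to prove Theorem \ref{thm:dense} with $\frac23\ln3$ in place of $\gamma$.

One difficulty is that a second construction is almost extremal. If $H$ is a disjoint union of $a$ four-cycles, then $i(H)=7^a$ and $e(S)\ge2(|S|-2a)$. Every set with nonnegative slack therefore has at most $8a/3$ vertices. This gives the base $7^{3/8}=2.074\ldots$, against $3^{2/3}=2.080\ldots$ for a perfect matching. A proof of the conjecture must be accurate on both families.

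\appendix

\section{Completion of Claim \ref{claim:mu}}\label{app:A}

We must show that
\[
Q(z)=\delta\big((2\ln2)ze^{1.25z}-1\big)-1.25z\ln z-\tfrac12\ln^2z-0.013+D(z-1)
\]
is nonnegative on $[1,\infty)$ for the three pairs $(D,\delta)$ below. Direct evaluation gives the following values.
\[
\begin{array}{cc|c|ccc}
D&\delta&z_1&Q(z_1)&Q'(z_1)&Q'(z_1+0.1)\\\hline
0&0.07&1.5&>0.023&\in(-0.21,0)&>0.01\\
0.57&0.0477&1.6&>0.012&\in(-0.10,0)&>0.07\\
1&0.0317&1.7&>0.012&\in(-0.08,0)&>0.04
\end{array}
\]
In each case $Q(1)>0$, $Q''(1.5)>0$, and $Q(z)\to\infty$ as $z\to\infty$. Also
\[
Q'''(z)>\frac{1.25}{z^2}+\frac{3-2\ln z}{z^3}>0 .
\]
Thus $Q'$ is convex, and the only local minimum of $Q$ in $(1,\infty)$ lies in $[z_1,z_1+0.1]$. On that interval $Q$ is convex, so it is at least $Q(z_1)+0.1\,Q'(z_1)>0$.

\section{Completion of Claim \ref{claim:local}}\label{app:B}

We verify (\ref{eq:L1}) and (\ref{eq:L2}), using $a_1=0.193147\ldots$ and $a_2=0.113705\ldots$. Put $\psi=\lambda r$ and $B=\mu-2\lambda-\psi$. Dropping the positive parts in the definition of $g$ gives
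\begin{equation}\label{eq:g1}
g(r)\ge B-\tfrac12\lambda(d-r-1).
\end{equation}
If $B>0$ and $D\ge\max(\lambda d,\mu)$, we also have
\begin{equation}\label{eq:g2}
g(r)\ge\frac{B(B+\lambda)}{2(D-\psi)} .
\end{equation}
Indeed, if $\lambda(d-r)<B$, then (\ref{eq:g1}) gives $g(r)\ge(B+\lambda)/2$, and $B\le D-\psi$. Otherwise $(d-r)g(r)=\sum_{i\ge0}(B-i\lambda)_+$. This sum is the linear interpolation of the convex function $B(B+\lambda)/(2\lambda)$ between the multiples of $\lambda$, so it is at least that function.

\paragraph{Type 1.}
Here $\psi\le0.57-\lambda<\theta/2$, and (\ref{eq:g1}) gives $g(r)\ge0.424-1.5\lambda-0.5\psi$. The left-hand sides of (\ref{eq:L1}) and (\ref{eq:L2}) exceed the right-hand sides by at least
\[
0.184-\lambda-0.114\psi\qquad\text{and}\qquad0.283-1.5\lambda-0.273\psi .
\]
Both are positive when $\lambda\le0.1$ and $\psi\le0.57-\lambda$.

\paragraph{Types 2 and 3.}
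If $\psi\ge\theta/2$, both right-hand sides are nonpositive. Otherwise $B>\mu-0.2-\theta/2>0$. We use (\ref{eq:g2}), with $D=1$ for type 2 and $D=1.4$ for type 3. Since $\lambda\le0.1$, it suffices to show that
\begin{align*}
q_1&=B(B+\lambda)-(D-\psi)\big(2a_1(\theta-2\psi)-\lambda\big),\\
q_2&=(\mu-0.2-\psi)(\mu-0.1-\psi)-2a_2(D-\psi)(\theta-2\psi)
\end{align*}
are nonnegative.

For type 2, expanding gives
\begin{align*}
q_1&\ge0.146-1.196\lambda+2\lambda^2-(0.303-2\lambda)\psi+0.227\psi^2,\\
q_2&\ge0.1072-0.4802\psi+0.5451\psi^2 .
\end{align*}
The second polynomial has negative discriminant. The minimum of the first over $\psi$ is $0.146-1.196\lambda+2\lambda^2-(0.303-2\lambda)^2/0.908$. This is concave in $\lambda$, and it exceeds $0.03$ at $\lambda=0$ and at $\lambda=0.1$.

For type 3, expanding gives
\begin{align*}
q_1&\ge0.0646-0.844\lambda+2\lambda^2-(0.061-2\lambda)\psi+0.227\psi^2,\\
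q_2&\ge0.0637-0.3512\psi+0.5451\psi^2 .
\end{align*}
Again the second polynomial has negative discriminant. If $\lambda\le0.031$, then
\[
q_1\ge0.0646-0.844\cdot0.031-0.061^2/0.908>0 .
\]
If $0.031\le\lambda\le0.1$, then $q_1\ge0.0646-0.844\lambda+2\lambda^2$. This is decreasing on the interval and equals $0.0002$ at $\lambda=0.1$.

\paragraph{Type 4.}
Here $\lambda\ge0.1$ and $\theta-sr=0.2(4-r)$. The right-hand side of (\ref{eq:L1}) can be positive only for $r\le2$, and that of (\ref{eq:L2}) only for $r\le3$. Whenever one of them is positive, $(r+2)\lambda<0.7$, so $B>0$.

By (\ref{eq:g2}) with $D=1.76$, it suffices to show that $B(B+\lambda)+\kappa\lambda\ge R$. For (\ref{eq:L1}) we have $\kappa=1.76$ and $R=0.704a_1(4-r)$. For (\ref{eq:L2}) we have $\kappa=3.52$ and $R=0.352+0.704a_2(4-r)$. The minimum of $B(B+\lambda)+\kappa\lambda$ over all real $\lambda$ is
\[
R'=\mu^2-\frac{\big((2r+3)\mu-\kappa\big)^2}{4(r+1)(r+2)} .
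\]
In the following table, $R$ is rounded up and $R'$ is rounded down.
\[
\begin{array}{c|ccc|ccc}
&\multicolumn{3}{c|}{(\ref{eq:L1})}&\multicolumn{3}{c}{(\ref{eq:L2})}\\
r&0&1&2&1&2&3\\\hline
R&0.544&0.408&0.272&0.593&0.513&0.433\\
R'&0.561&0.414&0.321&0.596&0.526&0.452
\end{array}
\]
In every case $R'>R$, which completes the verification.

\end{document}
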